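\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\newtheorem{Problem}[Prop]{\bf Problem}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\sm}{\setminus}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{section}

\begin{document}

\title[PRODUCT THEOREM FOR THREE-DIMENSIONAL ANRS]
{LOCAL TORSION AND A PRODUCT THEOREM FOR THREE-DIMENSIONAL ANRS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We apply nilpotent quotients of free products to the local homology of ANRs.
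A compactum $X$ is {\it full-valued} if $\dim(X\times Y)=\dim X+\dim Y$ for all
compacta $Y$. Borsuk's question whether compact ANRs are full-valued has a
positive answer in dimension $2$ and a negative one in dimension $4$.
We answer it in dimension $3$ for ANRs with a basis of simply connected open sets,
for ANRs with arbitrarily small compact contractible neighborhoods, and for doubling,
linearly locally contractible compacta. For arbitrary three-dimensional ANRs it remains open.

We prove the following two theorems.
\begin{Thm}\label{MainA}
If $X$ is a separable ANR, then the torsion subgroup of $H_2(X,X\sm\{x\})$ is divisible
for all but countably many $x\in X$.
\end{Thm}

\begin{Thm}\label{MainB}
A three-dimensional compact ANR $X$ is full-valued if each $x\in X$, with countably many
exceptions, satisfies at least one of the following conditions:
\begin{itemize}
\item[(a)] $x$ has arbitrarily small $1$-acyclic neighborhoods,
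\item[(b)] $H_2(X,X\sm\{x\})$ contains no group $\Z/p^\infty$.
\end{itemize}
\end{Thm}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All spaces are separable and metrizable. Homology is singular, with integer coefficients
unless others are shown. We write $H_n(X|B)$ for $H_n(X,X\sm B)$ and $H_n(X|x)$ for
$H_n(X|\{x\})$. The union of the images of the simplices of a chain $c$ is denoted by $|c|$.

For a compactum $X$ and an Abelian group $G$, the cohomological dimension $\dim_GX$ is the
supremum of those $n$ for which $\check H^n(X,A;G)\ne0$ for some closed $A\subset X$.
On ANRs, Bockstein's theory takes the following form (see \cite[Section 12]{Dr2} and \cite{V2}).

\begin{Thm}\label{KnownANR}
Let $X$ be a finite-dimensional compact ANR.
\begin{itemize}
\item[(a)] $\dim X=\dim_{\Z/p}X$ for some prime $p$.
\item[(b)] $X$ is full-valued if and only if $\dim_\Q X=\dim X$.
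\end{itemize}
\end{Thm}

Borsuk asked whether the dimension of products is additive for compact ANRs.
Kodama proved that two-dimensional compact ANRs are full-valued (see \cite{Dr2} or \cite{V3}),
and Dranishnikov \cite{Dr1} constructed four-dimensional compact ARs that are not.
As far as we know, dimension three is undecided. The closest result is due to Valov \cite{V1},
who showed that three-dimensional {\it homogeneous} compact ANRs are full-valued.

Our goal is to treat dimension three without any homogeneity. In view of \ref{KnownANR},
one has to exclude the combination $\dim_{\Z/p}X=3$, $\dim_\Q X\le 2$. This takes two steps:
\begin{enumerate}
\item Show that such a combination makes a single $2$-chain represent a non-zero torsion element of
$H_2(X|x)$ at uncountably many points $x$.
\item Bound the number of points at which a single chain can do that.
\end{enumerate}

Step (1) uses familiar properties of cycles of top dimension. Step (2) is the new one.
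The torsion at $k$ points is detected by $k$ homomorphisms to cyclic $p$-groups. We lift them
simultaneously to every finite $p$-quotient of the free product of those groups, and then the
Kurosh Subgroup Theorem bounds $k$.

The lifting step has a parallel in the paper of Cencelj, Dydak, Mitra and Vavpeti\v c \cite{CDMV}, in which
extension problems with nilpotent coefficients are solved for the abelianization and then carried
through central extensions. They show that the groups $\Z/p^\infty$ are the only members of the
Bockstein basis of a nilpotent group that its abelianization can miss. The same groups
are the exception in \ref{MainA}, and they are the reason why we fall short of a complete answer
in dimension three (see \ref{Limit}). Controlling nilpotent quotients by $H_1$ and $H_2$ is an idea of
Stallings \cite{St}. The group theory in Section \ref{Groups} is a special case of the
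pro-$p$ Kurosh theorem of Herfort and Ribes \cite{HR}; we give direct proofs, since we also need
a version for a single finite quotient.

We close the introduction with two standard facts on ANRs. General references are \cite{Bo} and \cite{Sp}.

\begin{Lem}\label{DimViaHomology}
If $X$ is a compact ANR and $F$ is a field, then $\dim_FX$ is the supremum of those $n$ for which
$H_n(U,V;F)\ne0$ for some open sets $V\subset U\subset X$.
\end{Lem}
\begin{proof}
For a compact pair $(K,L)$ in $X$, the group $\check H^n(K,L;F)$ is the direct limit of the groups
$H^n(U,V;F)$ over open pairs containing $(K,L)$. If it is non-zero, then so is some $H_n(U,V;F)$.

Conversely, a non-zero class in $H_n(U,V;F)$ is carried by a compact pair $(K,L)$. A cohomology class that
is non-zero on it stays non-zero on each smaller open pair containing $(K,L)$. Hence
$\check H^n(K,L;F)\ne0$ and $\dim_FX\ge\dim_FK\ge n$.
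\end{proof}

\begin{Lem}\label{FinGen}
If $B$ is a compact neighborhood of a point $x$ in a compact ANR $X$, then the image of
$H_2(X|B)\to H_2(X|x)$ is finitely generated.
\end{Lem}
\begin{proof}
Suppose $B$ contains the $3\varepsilon$-ball at $x$. There are a finite complex $K$ and maps
$\kappa\colon X\to K$, $g\colon K\to X$ such that $g\kappa$ is $\varepsilon$-homotopic to the identity.
Subdivide $K$ so that the images of its simplices have diameter less than $\varepsilon$, and let $L$ be the
union of the closed simplices that meet $\kappa(X\sm B)$. The inclusion $(X,X\sm B)\to(X,X\sm\{x\})$ factors
through $(K,L)$ up to a homotopy of pairs.
\end{proof}

\section{Nilpotent quotients of free products}\label{Groups}

Fix a prime $p$ and non-trivial finite cyclic $p$-groups $A_1,\dots,A_k$. Let
$$P=A_1*\dots*A_k,$$
and let $\pi_i\colon P\to A_i$ be the retraction that kills the other factors. Put
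$$N_1=\bigcap_i\ker\pi_i,\qquad N_{n+1}=[N_n,N_n]\,N_n^p.$$
These are finitely generated normal subgroups of $P$. Each $P/N_n$ is a finite $p$-group, and
$P/N_1=A_1\times\dots\times A_k$. We keep the notation $\pi_i$ for the induced maps $P/N_n\to A_i$.

We use the Kurosh Subgroup Theorem in this form (see \cite[I.5.5]{Se}): a subgroup $\Delta\subset P$
is the free product of a free group and of the groups $\Delta\cap gA_ig^{-1}$, where $1\le i\le k$ and
$g$ runs over suitable representatives of the double cosets $\Delta\backslash P/A_i$.
In particular, for every $g\in P$ the group $\Delta\cap gA_ig^{-1}$ is conjugate in $\Delta$ to one of these factors.

\begin{Lem}\label{KillsTorsion}
Let $\phi\colon G\to P/N_{n+t}$ be a homomorphism, and let $\Delta\subset P$ be the preimage of the image of $G$
in $P/N_n$. Suppose that, for some $i$, $\Delta\cap gA_ig^{-1}=1$ for all $g\in P$.
If $s\ge 0$ and $p^{t-s}\ge|A_i|$, then $\pi_i\phi$ vanishes on every $\gamma\in\Ab(G)$ with $p^s\gamma=0$.
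\end{Lem}
\begin{proof}
The map $\pi_i$ is trivial on all Kurosh factors of $\Delta$ except possibly the free one.
Therefore $\pi_i|\Delta$ is the composition of a homomorphism $b\colon\Delta\to\Z$ and an epimorphism $\Z\to A_i$.
As $N_n\subset\Delta$, induction on $t$ gives $b(N_{n+t})\subset p^t\Z$. The values of $\phi$ lie in
$\Delta/N_{n+t}$, so $\pi_i\phi$ factors as $G\to\Z/p^t\to A_i$. The first map sends $\gamma$ to a multiple of
$p^{t-s}$, and the second one kills such multiples.
\end{proof}

\begin{Def}
Homomorphisms $a_i\colon G\to A_i$, $1\le i\le k$, form an {\it unlinked family} if for every $n$ there is a
homomorphism $\phi_n\colon G\to P/N_n$ such that $\pi_i\phi_n=a_i$ for all $i$.
\end{Def}

\begin{Thm}\label{RankBound}
Let $G$ be generated by $r$ elements, and let $a_1,\dots,a_k$ be an unlinked family. If there is
$\gamma\in\Ab(G)$ of $p$-power order such that $a_i(\gamma)\ne0$ for all $i$, then $k\le r$.
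\end{Thm}
\begin{proof}
For each $n$ the set of possible $\phi_n$ is finite and non-empty. Hence they can be chosen so that
$\phi_{n+1}$ lifts $\phi_n$ for all $n$. Let $\Delta_n\subset P$ be the preimage of $\phi_n(G)$. Then
$\Delta_{n+1}\subset\Delta_n$. Put
$$\nu_i(n)=\max_{g\in P}|\Delta_n\cap gA_ig^{-1}|.$$
Lemma \ref{KillsTorsion}, applied to $\phi_{n+t}$ with $t$ large, shows that $\nu_i(n)>1$.
The sequences $\nu_i$ are non-increasing, so there is $n$ such that $\nu_i(n+1)=\nu_i(n)$ for all $i$.

Pick $g_i$ so that $V_i=\Delta_{n+1}\cap g_iA_ig_i^{-1}$ has order $\nu_i(n+1)$. By the choice of $n$,
$V_i=\Delta_n\cap g_iA_ig_i^{-1}$. Thus $V_i$ is conjugate in $\Delta_n$ to a Kurosh factor of $\Delta_n$.
Different indices give different factors, because $\pi_i$ is injective on $V_i$ and trivial on $V_j$ for $j\ne i$.
Each $V_i$ is a non-trivial cyclic $p$-group, so generators of $V_1,\dots,V_k$ are linearly independent in the
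$\Z/p$-vector space
$$E=\Delta_n/[\Delta_n,\Delta_n]\Delta_n^p.$$
They lie in the image of $\Delta_{n+1}\to E$. Since $N_n\subset\Delta_n$, that map kills $N_{n+1}$. Its image is
therefore a quotient of $\Delta_{n+1}/N_{n+1}=\phi_{n+1}(G)$, and has dimension at most $r$.
\end{proof}

\section{Torsion in local homology}

Let $Q$ be a group. A {\it $Q$-cocycle} on a space is a $Q$-valued function $f$ on its singular $1$-simplices such that
$f(\sigma_{01})f(\sigma_{12})=f(\sigma_{02})$ for each singular $2$-simplex $\sigma$. Here $\sigma_{ij}$ are the edges of $\sigma$.

\begin{Def}\label{Nest}
Let $B_1,\dots,B_k$ be closed subsets of $X$. A {\it nest of length $l$} around them consists of open sets
$$W^0\supset\dots\supset W^l,\qquad U_i^0\supset\dots\supset U_i^l\supset B_i\quad(1\le i\le k)$$
such that
\begin{enumerate}
\item $U_1^0,\dots,U_k^0$ are pairwise disjoint, and $U_i^j\subset W^j$,
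\item the maps $H_1(U_i^{j+1})\to H_1(U_i^j)$ are zero,
\item the maps $H_2(W^{j+1};\Z/p)\to H_2(W^j;\Z/p)$ are zero.
\end{enumerate}
We write $B=\bigcup_iB_i$ and $U^j=\bigcup_iU_i^j$.
\end{Def}

The next lemma is the induction on central extensions. The groups $A_i$, $P$, $N_n$ are those of Section \ref{Groups}.

\begin{Lem}\label{Lifting}
Let $|N_1/N_n|=p^d$. Suppose a nest of length $2d+1$ around $B_1,\dots,B_k$ is given, and $a_i$ is an
$A_i$-cocycle on $W^0\sm B_i$ for each $i$. Then there is a $P/N_n$-cocycle $f$ on $W^{2d+1}\sm B$ such that,
for each $i$, $\pi_if=a_i$ on all simplices disjoint from $U^0$.
\end{Lem}
\begin{proof}
First we show that the restriction
\begin{equation}\label{TwoSteps}
H^2(W^j\sm B,U^j\sm B;\Z/p)\to H^2(W^{j+2}\sm B,U^{j+2}\sm B;\Z/p)
\end{equation}
is zero. By excision we may put $B$ back. By (3) of \ref{Nest}, a class in $H^2(W^j,U^j;\Z/p)$ has zero image in
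$H^2(W^{j+1};\Z/p)$. Its restriction to $(W^{j+1},U^{j+1})$ is thus the coboundary of a class in $H^1(U^{j+1};\Z/p)$.
By (2), that class vanishes on $U^{j+2}$.

For $j\ne i$ the cocycle $a_i$ is defined on all of $U_j^0$, so by (2) it is a coboundary on $U_j^1$. After subtracting the
coboundary of a $0$-cochain supported in $U^1$, we may assume that $a_i$ is zero on $U_j^1$ for all $j\ne i$.
This does not alter $a_i$ on simplices disjoint from $U^0$.

As $P/N_n$ is a finite $p$-group, there are normal subgroups $N_1=K_0\supset\dots\supset K_d=N_n$ of $P$ such that each
$$1\to K_e/K_{e+1}\to P/K_{e+1}\to P/K_e\to1$$
is a central extension with kernel $\Z/p$. By induction on $e$ we construct a $P/K_e$-cocycle $f_e$ on
$W^{2e+1}\sm B$ such that
\begin{itemize}
\item[(a)] $\pi_if_e=a_i$ for all $i$,
\item[(b)] $f_e(\omega)=a_i(\omega)K_e$ for every simplex $\omega$ in $U_i^{2e+1}\sm B$.
\end{itemize}
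In (b), $A_i$ is regarded as a subgroup of $P$. The cocycle $f_0=(a_1,\dots,a_k)$ has both properties.

Given $f_e$, lift its values to get a $P/K_{e+1}$-valued function $\tilde f$. For $\omega$ in $U_i^{2e+1}\sm B$ choose
$\tilde f(\omega)=a_i(\omega)K_{e+1}$. Put
$$o(\sigma)=\tilde f(\sigma_{01})\tilde f(\sigma_{12})\tilde f(\sigma_{02})^{-1}\in K_e/K_{e+1}\cong\Z/p.$$
The values of $o$ are central. Bracketing $\tilde f(\tau_{01})\tilde f(\tau_{12})\tilde f(\tau_{23})$ in two ways for a
$3$-simplex $\tau$, we get $o(\tau_{012})o(\tau_{023})=o(\tau_{123})o(\tau_{013})$. So $o$ is a $2$-cocycle.
It vanishes on $U^{2e+1}\sm B$, since a simplex of that set lies in a single $U_i^{2e+1}$, where $\tilde f$ is a cocycle.

By \eqref{TwoSteps}, $o=\delta b$ on $W^{2e+3}\sm B$ for a $K_e/K_{e+1}$-valued $1$-cochain $b$ that vanishes on
$U^{2e+3}\sm B$. Now $f_{e+1}=\tilde f\cdot b^{-1}$ is a cocycle satisfying (a) and (b). Finally, take $f=f_d$.
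\end{proof}

The cocycles $a_i$ will be supplied by local homology.

\begin{Lem}\label{Characters}
Let $W$ be open and null-homotopic in $X$, let $B\subset W$ be closed in $X$, and let $u\colon H_2(X|B)\to A$ be a
homomorphism to an Abelian group. There is an $A$-cocycle $a$ on $W\sm B$ such that $a(\partial z)=u([z])$ for every
$2$-chain $z$ in $W$ with $|\partial z|\cap B=\emptyset$.
\end{Lem}
\begin{proof}
By the Universal Coefficient Theorem, $u$ is induced by a $2$-cocycle on $X$ that vanishes on $X\sm B$.
Its restriction to $W$ is a coboundary $\delta a$. Restrict $a$ to $W\sm B$.
\end{proof}

\begin{Def}\label{TorsionChain}
A {\it $p$-torsion chain} in a set $W\subset X$ is a pair $(z,M)$ of integral $2$-chains in $W$ such that
$\partial M=p^s\partial z$ for some $s\ge1$. Since $|\partial z|\subset|M|$, the chain $z$ defines a class
$z_x\in H_2(X|x)$ for each $x\notin|M|$. The {\it support} of $(z,M)$ is
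$$S(z,M)=\{x\in X\sm|M|\mid z_x\ne0\}.$$
The {\it group} $G(M)$ has the edges of the simplices of $M$ as generators, and one relation
$\sigma_{01}\sigma_{12}=\sigma_{02}$ for each simplex $\sigma$ of $M$.
\end{Def}

\begin{Rem}\label{Obvious}
The following facts are immediate from the definition.
\begin{enumerate}
\item $S(z,M)\subset|z|\subset W$.
\item If $W$ is null-homotopic in $X$, then the cycle $p^sz-M$ bounds in $X$. Hence $p^sz_x=0$ for all $x\notin|M|$.
\item $G(M)$ is finitely generated, and $\partial z$ defines an element $\gamma\in\Ab(G(M))$ with $p^s\gamma=0$.
\item A $Q$-cocycle on a set containing $|M|$ defines a homomorphism $G(M)\to Q$.
\end{enumerate}
\end{Rem}

\begin{proof}[Proof of Theorem \ref{MainA}]
Let $E_{p,s}$ be the set of points $x$ for which there is $\xi_x\in H_2(X|x)$ with $p^s\xi_x=0$ and
$\xi_x\notin pH_2(X|x)$. If the torsion subgroup of $H_2(X|x)$ is not divisible, then $x\in E_{p,s}$ for some
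prime $p$ and some $s\ge1$. So it suffices to show that each $E_{p,s}$ is countable.

Let $P=\Z/p*\Z/p$, $|N_1/N_{s+2}|=p^d$, and $l=2d+1$. Note that $l$ depends on $p$ and $s$ only.
Every point of $X$ has open neighborhoods $W^0\supset\dots\supset W^l$ such that $W^0$ is null-homotopic in $X$ and
each $W^{j+1}$ is null-homotopic in $W^j$. Countably many such sets $W^l$ cover $X$. Suppose that
$E_{p,s}\cap W^l$ is uncountable for one of them.

Let $x\in E_{p,s}\cap W^l$. By excision $\xi_x$ is represented by a chain $z^x$ in $W^l$, and $p^s\partial z^x$
bounds a chain $M^x$ in $W^l\sm\{x\}$. Choose a member $V_x$ of a fixed countable basis such that $x\in V_x$ and
$\overline{V_x}\cap|M^x|=\emptyset$. The group $H_1(W^l\sm\overline{V_x})$ is countable, because a separable ANR has the
homotopy type of a countable complex. Hence there is an uncountable set $E$ of points $x$ that share both the set
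$V=V_x$ and the class of $\partial z^x$ in $H_1(W^l\sm\overline V)$. Let $(z,M)$ be the pair $(z^x,M^x)$ of one of these
points, and let $\gamma\in\Ab(G(M))$ be as in \ref{Obvious}.

For $x\in E$ choose a homomorphism $H_2(X|x)\to\Z/p$ that is non-zero on $\xi_x$. Lemma \ref{Characters} gives a
$\Z/p$-cocycle $a_x$ on $W^0\sm\{x\}$ with
$$a_x(\partial z)=a_x(\partial z^x)\ne0.$$
There are only finitely many homomorphisms $G(M)\to\Z/p$. Thus there are two points $x_1\ne x_2$ in $E$ for which
$a_{x_1}$ and $a_{x_2}$ define the same homomorphism $a$, and $a(\gamma)\ne0$.

By local contractibility, the sets $W^j$ can be completed to a nest of length $l$ around $\{x_1\},\{x_2\}$ with
$U^0\subset V\cap W^l$. In particular, $U^0\cap|M|=\emptyset$. Lemma \ref{Lifting} yields
$\phi\colon G(M)\to P/N_{s+2}$ with $\pi_1\phi=\pi_2\phi=a$. The image of $G(M)$ in $P/N_1=\Z/p\times\Z/p$ lies in the
diagonal, so its preimage in $P$ meets each conjugate of $A_1$ trivially. Lemma \ref{KillsTorsion} with $n=1$ and
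$t=s+1$ gives $a(\gamma)=0$, a contradiction.
\end{proof}

\begin{Rem}
Theorem \ref{MainA} is sharp in two respects. Attach a null sequence of cones over $\mathbf{R}P^2$, by their vertices,
to the rational points of $[0,1]$. In the resulting AR, $\Z/2$ is a direct summand of $H_2(X|x)$ at each of those points.
Also, the degree $2$ cannot be raised: in the product of the cone over $\mathbf{R}P^2$ with $[0,1]$ one has
$H_3(X|x)=\Z/2$ along an open arc.
\end{Rem}

Divisible torsion can be handled at points that have good neighborhoods.

\begin{Def}\label{Regular}
A set $C\subset X$ is {\it $1$-acyclic} if every open $V\supset C$ contains an open $V'\supset C$ such that
$H_1(V')\to H_1(V)$ is zero. A point is {\it regular} if each of its neighborhoods contains a $1$-acyclic
neighborhood of it.
\end{Def}

An open set with trivial $H_1$ is $1$-acyclic. So is a compact contractible subset $C$ of an ANR, because for every
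open $V\supset C$ some neighborhood of $C$ is null-homotopic in $V$.

\begin{Thm}\label{FewRegular}
Let $X$ be a compact ANR, and let $C$ be a subset of an open set $W^0$ that is null-homotopic in $X$. Suppose every open
$V\supset C$ contains an open $V'\supset C$ such that $H_2(V';\Z/p)\to H_2(V;\Z/p)$ is zero.
If $(z,M)$ is a $p$-torsion chain in the interior of $C$ and $G(M)$ is generated by $r$ elements, then at most $r$
points of $S(z,M)$ are regular.
\end{Thm}
\begin{proof}
Let $x_1,\dots,x_k$ be distinct regular points of $S(z,M)$. Choose pairwise disjoint open neighborhoods
$U_i^0\subset C\sm|M|$ of these points, then $1$-acyclic neighborhoods $C_i\subset U_i^0$, and then compact neighborhoods
$B_i\subset C_i$.

By \ref{FinGen} the image of $H_2(X|B_i)$ in $H_2(X|x_i)$ is finitely generated. It contains $z_{x_i}$, a non-zero element
of $p$-power order. Hence there are a finite cyclic $p$-group $A_i$ and a homomorphism $H_2(X|B_i)\to A_i$ that is non-zero
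on $[z]$. Lemma \ref{Characters} gives an $A_i$-cocycle $a_i$ on $W^0\sm B_i$ with $a_i(\partial z)\ne0$.

Starting from $W^0$ and $U_i^0$, we can build nests around $B_1,\dots,B_k$ of any length, using neighborhoods $W^j$ of $C$ and
neighborhoods $U_i^j$ of $C_i$. The groups $A_i$ and the cocycles $a_i$ do not depend on the length, and
$|M|\subset W^j\sm U^0$ for all $j$. By \ref{Lifting}, the homomorphisms $G(M)\to A_i$ defined by the $a_i$ form an
unlinked family. Each of them is non-zero on the element $\gamma$ of \ref{Obvious}, so $k\le r$ by \ref{RankBound}.
\end{proof}

For a compact AR one may take $C=W^0=X$, so in that case \ref{FewRegular} applies to every $p$-torsion chain.

\section{Full-valued spaces}

\begin{Def}
A compact ANR $X$ is {\it $p$-deficient} if $\dim_{\Z/p}X=3$ and $\dim_\Q X\le2$.
\end{Def}

No bound on the covering dimension is assumed here. By \ref{DimViaHomology}, a $p$-deficient space satisfies
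\begin{equation}\label{Vanishing}
H_4(U,V;\Z/p)=0\quad\text{and}\quad H_3(U,V;\Q)=0\quad\text{for all open }V\subset U.
\end{equation}

\begin{Lem}\label{Divisible}
Let $X$ be $p$-deficient, and let $V'\subset V$ be open in $X$.
\begin{itemize}
\item[(a)] $H_3(X,V)\otimes\Z/p=0$.
\item[(b)] If $V$ is null-homotopic in $X$ and $H_1(V')\to H_1(V)$ is zero, then $H_2(V';\Z/p)\to H_2(V;\Z/p)$ is zero.
\end{itemize}
\end{Lem}
\begin{proof}
By \eqref{Vanishing} and the Universal Coefficient Theorem, $H_3(X,V)$ is a torsion group without $p$-torsion. This gives (a).

In (b), the group $H_2(V)$ is a quotient of $H_3(X,V)$, so $H_2(V)\otimes\Z/p=0$. Therefore the natural map
$H_2(V;\Z/p)\to\Tor(H_1(V),\Z/p)$ is injective. Its composition with $H_2(V';\Z/p)\to H_2(V;\Z/p)$ factors through the
zero map $\Tor(H_1(V'),\Z/p)\to\Tor(H_1(V),\Z/p)$.
\end{proof}

\begin{Lem}\label{BigSupport}
Let $X$ be $p$-deficient, and let $D=\{x\in X\mid H_3(X|x;\Z/p)\ne0\}$. Then $D\ne\emptyset$, and every open set $W$ that
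meets $D$ contains a $p$-torsion chain whose support is an uncountable subset of $D$.
\end{Lem}
\begin{proof}
For closed $F\subset X$ write $h(F)=H_3(X|F;\Z/p)$. We claim:
\begin{itemize}
\item[$(*)$] an element of $h(F)$ whose image in $h(x)$ is zero for every $x\in F$ is itself zero.
\end{itemize}
Indeed, as chains are compact, each $x\in F$ has a closed neighborhood $F_x$ in $F$ such that the element vanishes in $h(F_x)$.
Finitely many $F_x$ cover $F$. By \eqref{Vanishing} and the Mayer--Vietoris sequence, $h(F'\cup F'')\to h(F')\oplus h(F'')$ is
injective for all closed $F',F''$. So $(*)$ follows by induction.

By \ref{DimViaHomology} there is an open pair with $H_3(U,V;\Z/p)\ne0$. This group embeds in $H_3(X,V;\Z/p)=h(X\sm V)$,
since $H_4(X,U;\Z/p)=0$. Now $(*)$ shows that $D\ne\emptyset$.

Let $x_0\in W\cap D$. By excision, a non-zero element of $h(x_0)$ is represented by an integral $3$-chain $c$ in $W$ such that
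$$\partial c=pz-M,$$
where $z$ is a chain in $W$ and $M$ is a chain in $W\sm\{x_0\}$. Then $\partial M=p\,\partial z$, so $(z,M)$ is a $p$-torsion chain.
For $x\notin|M|$ the chain $c$ defines $c_x\in h(x)$, and the Bockstein homomorphism $h(x)\to H_2(X|x)$ sends $c_x$ to $z_x$.
This homomorphism is injective by \ref{Divisible}(a). Consequently
$$S=S(z,M)=\{x\in X\sm|M|\mid c_x\ne0\}.$$
Thus $x_0\in S\subset D$. If $c_x=0$, then $c_y=0$ for all $y$ near $x$, so $S$ is closed in $X\sm|M|$.

Suppose $x$ is an isolated point of $S$. Choose an open neighborhood $O$ of $x$ that is null-homotopic in $X$ and satisfies
$\overline O\cap|M|=\emptyset$ and $\overline O\cap S=\{x\}$. Put $F=\overline O\sm O$. As $X\sm F$ is the disjoint union of the open
sets $O$ and $X\sm\overline O$, the triple $(X,X\sm F,X\sm\overline O)$ gives an exact sequence
$$H_3(O;\Z/p)\to h(\overline O)\to h(F).$$
The first map factors through $H_3(X;\Z/p)$ and is zero. By $(*)$, $c$ is zero in $h(F)$. Hence $c$ is zero in $h(\overline O)$,
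contrary to $c_x\ne0$.

So $S$ is a non-empty locally compact space without isolated points, and such a space is uncountable.
\end{proof}

\begin{Thm}\label{Structure}
If $X$ is $p$-deficient, then there are uncountably many points $x\in X$ such that $x$ is not regular and
$H_2(X|x)$ contains $\Z/p^\infty$.
\end{Thm}
\begin{proof}
We first find a $p$-torsion chain $(z,M)$ that lies in a null-homotopic set and has uncountably many non-regular points
in its support. Let $D$ be as in \ref{BigSupport}.

If no point of $D$ is regular, apply \ref{BigSupport} to any null-homotopic open set that meets $D$.

Otherwise pick a regular point $x_0\in D$, an open neighborhood $W^0$ of $x_0$ that is null-homotopic in $X$, and a $1$-acyclic
neighborhood $C\subset W^0$ of $x_0$. For every open $V\supset C$ there is an open $V'$ with $C\subset V'\subset V\cap W^0$ such
that $H_1(V')\to H_1(V\cap W^0)$ is zero. By \ref{Divisible}(b), the set $C$ satisfies the hypothesis of \ref{FewRegular}.
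Lemma \ref{BigSupport} gives a $p$-torsion chain in the interior of $C$ with uncountable support. By \ref{FewRegular}, only
finitely many points of that support are regular.

In either case, \ref{Obvious} shows that $z_x$ is a non-zero element of $p$-power order at each point $x$ of the support.
By \ref{MainA}, the torsion subgroup of $H_2(X|x)$ is divisible at all but countably many of these points. A divisible group with
non-trivial $p$-torsion contains $\Z/p^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainB}]
If $X$ is not full-valued, then by \ref{KnownANR} it is $p$-deficient for some prime $p$. By \ref{Structure}, uncountably many
points of $X$ violate both (a) and (b).
\end{proof}

\begin{Rem}\label{Limit}
In an arbitrary ANR one can lengthen a nest by shrinking the sets $B_i$. However, this may force the groups $A_i$ to grow, and
then \ref{Lifting} needs a still longer nest. Passing to $A_i=\Z/p^\infty$ does not help. A nilpotent quotient $Q$ of
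$\Z/p^\infty*\dots*\Z/p^\infty$ has $\Ab(Q)\otimes\Ab(Q)=0$, and is therefore Abelian (compare \cite[Section 2]{CDMV}).
\end{Rem}

By \ref{Structure}, a positive answer to the next question would show that all three-dimensional compact ANRs are full-valued.

\begin{Problem}
Let $X$ be a compact ANR. Is $H_2(X|x)$ torsion-free for all but countably many $x\in X$?
\end{Problem}

\begin{Cor}\label{Contractible}
Let $X$ be a three-dimensional compact ANR. If $X$ has a basis of simply connected open sets, or if every point of $X$ has
arbitrarily small compact contractible neighborhoods, then
$$\dim(X\times Y)=3+\dim Y$$
for every non-empty compactum $Y$.
\end{Cor}
\begin{proof}
Every point of $X$ is regular, so \ref{MainB} applies.
\end{proof}

A metric space is {\it doubling} if there is $m$ such that every ball is covered by $m$ balls of half its radius. It is
{\it linearly locally contractible} if there is $\lambda\ge 1$ such that every ball of sufficiently small radius $\rho$ is
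null-homotopic in the concentric ball of radius $\lambda\rho$. A compactum with both properties is finite-dimensional and locally
contractible, hence an ANR.

\begin{Cor}\label{Doubling}
Every three-dimensional, doubling, linearly locally contractible compactum $X$ is full-valued.
\end{Cor}
\begin{proof}
We check (b) of \ref{MainB} by showing that the torsion subgroup of $H_2(X|x)$ has finite exponent. Below, $\delta>0$ is small and
the constants $R_1,R_2,R_3$ depend only on $m$ and $\lambda$.

Take a maximal $\delta$-separated subset of $X$. Let $K$ be the nerve of the cover by open $\delta$-balls centered at its points,
and let $\kappa\colon X\to K$ be a canonical map. The dimension of $K$ is bounded in terms of $m$. Send each vertex to the center of
its ball, and extend over the skeleta using the contractions of balls. This gives $g\colon K\to X$ such that the image of every
simplex has diameter at most $R_1\delta$. Then $g\kappa$ moves points by at most $(R_1+1)\delta$. The same contractions give, by
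induction on dimension, a chain homotopy between $g\kappa$ and the identity on singular simplices of dimension at most $2$ and
diameter at most $\delta$. Its value on a simplex lies in the $R_2\delta$-neighborhood of that simplex.

Let $B$ be the closed $R_3\delta$-ball at $x$, where $R_3=R_1+R_2+1$. Let $L\subset K$ consist of the simplices whose images miss $x$.
Then $\kappa(X\sm B)\subset L$. Subdividing relative cycles and applying the chain homotopy, we see that $H_2(X|B)\to H_2(X|x)$
factors through $H_2(K,L)$.

All vertices of a simplex outside $L$ are sent within $R_1\delta$ of $x$. By the doubling condition, the number of such simplices is
bounded independently of $\delta$. So only finitely many isomorphism types of simplicial chain complexes $C_*(K,L)$ occur, and one
integer $q\ge1$ kills the torsion of $H_2(K,L)$ for all $\delta$. Every torsion element of $H_2(X|x)$ comes from a torsion element of
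$H_2(X|B)$ once $\delta$ is small enough. Hence it is killed by $q$.
\end{proof}

\end{document}
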